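\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\IR}{{\mathbb{R}}}
\newcommand{\IC}{{\mathbb{C}}}
\newcommand{\IB}{{\mathbb{B}}}
\newcommand{\IE}{{\mathbb{E}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\cT}{{\mathcal{T}}}
\newcommand{\cM}{{\mathcal{M}}}
\DeclareMathOperator{\dist}{dist}
\def\le{\leqslant}
\def\ge{\geqslant}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Electric confinement of Dirac particles]{On essential self-adjointness and spectral gaps for Dirac operators with electric potentials in $\IR^2$ and $\IR^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether an electric field alone can keep a Dirac particle inside a bounded open set $\Omega\subset\IR^d$, $d=2,3$, i.e. whether it can make the Dirac operator essentially self-adjoint on $C_0^\infty(\Omega)$. Klein tunnelling rules this out on an interval, and for radial potentials on a ball. We show that nevertheless every such $\Omega$ carries a smooth electric potential $V\ge0$ which confines particles of any mass and is $O(\dist(x,\partial\Omega)^{-1-\varepsilon})$ for every $\varepsilon>0$. The exponent $1$ is optimal. We also prove that on $\IR^d$ no locally bounded electric potential opens a spectral gap for the massless operator, which answers a question from \cite{SU}, and that no bounded random one produces strong dynamical localization.
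\end{abstract}
\maketitle

\section{Introduction}\label{S:1}

The subject of this note is the confinement of relativistic spin $1/2$ particles by electric fields. A field is said to confine a particle to a bounded open set $\Omega$ if the Hamiltonian is essentially self-adjoint on $C_0^\infty(\Omega)$, so that it generates a unitary evolution in $L^2(\Omega)$ without any boundary condition. For Schr\"odinger operators this can be achieved by electric fields (see \cite{RS}, \cite{NN1}) and by magnetic fields \cite{CT}, \cite{NN2}. For Dirac operators, Nenciu, Nenciu and Obermeyer \cite{NNO} proved confinement by a position dependent mass and, in two dimensions, by a magnetic field. In their multidimensional results an electric potential enters only as a perturbation.

There is a reason for this. A high electric barrier is transparent to a Dirac particle at normal incidence \cite{Kl}, \cite{KNG}, and it is commonly concluded that electric potentials cannot confine such particles (see e.g. \cite{DDE}). The known rigorous results point the same way. On a bounded interval the Dirac operator with an electric potential is never essentially self-adjoint \cite{NNO}. The same holds for radial potentials on a disc or a ball (see Appendix~\ref{A:2}), and an electric $\delta$-shell of constant strength is never impenetrable \cite{AMV}. For general potentials in two and three dimensions we know of neither an example of confinement nor a proof that there is none.

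The same tunnelling effect leads to a question on the whole space. In one dimension the massless Dirac operator has spectrum $\IR$ for every electric potential, and Schmidt \cite{S} proved this for radial potentials in dimensions two and three. Schmidt and Umeda \cite{SU} treated further classes, such as potentials which are nearly constant on a sequence of large regions. They left open whether a gap can ever occur.

We settle both questions, and the answers go in opposite directions. Writing $\delta(x)$ for the distance to the boundary, we construct on any bounded open set a confining electric potential with
$$
0\le V(x)\le \frac{C_\varepsilon}{\delta(x)^{1+\varepsilon}}\qquad\text{for every }\varepsilon>0,
$$
and the exponent $1$ cannot be lowered (Theorem~\ref{T:1}). On $\IR^d$, however, the spectrum of the massless operator is always $\IR$ (Theorem~\ref{T:2}). The proof of the second result also excludes strong dynamical localization by bounded electric disorder, at all energies and all strengths. For $d=2$ the absence of localization was predicted in \cite{BTBB}, \cite{NKR}.

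The proof of Theorem~\ref{T:1} uses partial waves, as does the work of G.~Nenciu and I.~Nenciu \cite{NN2} on the magnetic disc. They observed that a single partial wave can feel a much stronger barrier than any global estimate reveals. They also observed that essential self-adjointness requires no uniformity in the angular momentum: the bound for the $n$-th wave need only hold within a distance $t_n\to0$ of the boundary. Since radial electric potentials do not confine, we cannot decompose around the centre of the domain, and we decompose inside many small balls instead. In each ball we place a radial potential which traps the $n$-th partial wave and no other. A weak non-radial term then couples the trapped wave to the lowest one. A solution which crosses a layer of such balls is much larger in the traps than between them, and so its current is small compared with its norm. The $n$-th layer lies at distance $t_n$ from the boundary, and none of our constants is uniform in $n$.

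Some ingredients have precedents. Zero energy bound states of radial electric potentials appear in \cite{BTB}, our trap is a smoothed version of the critical $\delta$-shell studied in \cite{BH}, and the slowing down of Dirac particles by periodic potentials is known in the physics of graphene \cite{P}. Theorem~\ref{T:2} rests on established index methods. We use an operator of Callias type \cite{C} (compare \cite{L}) to obtain a bound independent of the potential, as Vafa and Witten \cite{VW} did for gauge fields. For $d=3$ this kind of obstruction to gaps and to localization is familiar from coarse index theory \cite{R} and from lattice models \cite{PS}, and we include that case because it needs no extra work. For $d=2$ the usual index vanishes, and we replace it by the mod~$2$ index \cite{AS}, \cite{SB}.

The results are stated in Section~\ref{S:2} and proved in Section~\ref{S:3}. Appendix~\ref{A:1} contains two general lemmas, and Appendix~\ref{A:2} collects the formulas for partial waves which we need.

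\section{Set-up of the problem and results}\label{S:2}

Throughout, $d\in\{2,3\}$, the Pauli matrices are $\sigma_1,\sigma_2,\sigma_3$, and
$$
D=-i\sigma\cdot\nabla=-i\sum_{j=1}^d\sigma_j\partial_j
$$
acts on $\IC^2$-valued functions. Scalar products are antilinear in the first argument, $\|\cdot\|_U$ is the norm of $L^2(U)$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. Since $D^2=-\Delta$,
\begin{equation}\label{E:grad}
\|Du\|=\|\nabla u\|\qquad\text{for }u\in H^1(\IR^d;\IC^2).
\end{equation}
An electric potential is a real function $V$, acting as a multiple of the identity matrix. The Dirac operator with mass $m\in\IR$ is
\begin{equation}\label{E:H}
H_V=D+m\sigma_3+V\quad(d=2),\qquad
H_V=\begin{pmatrix}D+V&m\\ m&-D+V\end{pmatrix}\quad(d=3).
\end{equation}

Let $\Omega\subset\IR^d$ be a nonempty bounded open set, and put $\delta(x)=\dist(x,\IR^d\setminus\Omega)$. We call $V\in C^\infty(\Omega;\IR)$ \emph{confining} if $H_V$ is essentially self-adjoint on $C_0^\infty(\Omega)$. The mass term is bounded, so this property does not depend on $m$. It means that none of the four equations
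\begin{equation}\label{E:def}
(\pm D+V)\psi=z\psi,\qquad z\in\{i,-i\},
\end{equation}
has a nonzero solution in $L^2(\Omega;\IC^2)$. By ellipticity all solutions of \eqref{E:def} are smooth.

Our main result is the following.

\begin{theorem}\label{T:1}
(i) There is a confining potential $V\in C^\infty(\Omega;\IR)$ such that $V(x)\to+\infty$ as $\delta(x)\to0$ and, for every $\varepsilon>0$,
\begin{equation}\label{E:growth}
0\le V\le C_\varepsilon\,\delta^{-1-\varepsilon}\quad\text{on }\Omega.
\end{equation}

(ii) The confining potentials form a dense $G_\delta$ subset of the Fr\'echet space $C^\infty(\Omega;\IR)$.

(iii) If $\partial\Omega$ is smooth and $\limsup_{\delta(x)\to0}\delta(x)|V(x)|<\frac12$, then $V$ is not confining.
\end{theorem}

Thus the critical exponent is $1$. We do not decide whether a potential with $|V|\le C/\delta$, $C$ large, can confine.

On the whole space we consider the massless operator. For real $V\in L^\infty_{\rm loc}(\IR^d)$, the operator $D+V$ is essentially self-adjoint on $C_0^\infty(\IR^d)$ (see Appendix~\ref{A:1}), and we use the same symbol for its closure. We write $\chi_x$ for the characteristic function of the unit cube centred at $x\in\ZZ^d$.

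\begin{theorem}\label{T:2}
(i) Let $V\in L^\infty_{\rm loc}(\IR^d;\IR)$ and $E\in\IR$. For every ball $B\subset\IR^d$ of radius $R$ there is a nonzero $u\in H^1_0(B;\IC^2)$ with
\begin{equation}\label{E:quasi}
\|(D+V-E)u\|\le\frac{72}{R}\,\|u\|.
\end{equation}
In particular, the spectrum of $D+V$ is $\IR$.

(ii) Let $V$ be a jointly measurable real random potential on $\IR^d$ with bounded realizations. Let $P$ be the spectral projection of $D+V$ for a nonempty bounded open interval $I$. Then, for every $p>d(d+1)$,
\begin{equation}\label{E:deloc}
\sup_{x,y\in\ZZ^d}\langle x-y\rangle^p\;\IE\,\|\chi_xP\chi_y\|=\infty.
\end{equation}
\end{theorem}

For $m=0$ the operator $D+V$ is equal to $H_V$ or is a direct summand of it, so both statements carry over to $H_V$. Strong dynamical localization in $I$ requires $\IE\sup_t\|\chi_xe^{-it(D+V)}P\chi_y\|$ to decay faster than any power of $|x-y|$, and is therefore excluded by \eqref{E:deloc}. We make no claim about the spectral type.

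\section{Proofs}\label{S:3}

In the first two subsections $n\ge2$ is an even integer and $\IB$ is the open unit ball of $\IR^d$. The letter $C$ stands for constants which depend only on $n$ and $d$.

\subsection{Proof of Theorem~\ref{T:1}(i): a trap for one partial wave}\label{Ss1}

\begin{lemma}\label{L:trap}
There are real, even functions $W_0,W_1\in C^\infty(\IR^d)$, vanishing outside $\IB$, with $W_0\ge0$ and $|W_1|\le CW_0$, for which the following holds. Let $Z$ be the space of solutions of $(D+W_0)\phi=0$ on $\IR^d$ which tend to zero at infinity.

(a) The space $Z$ is finite dimensional, $\|\cdot\|_\IB$ is a norm on it, and
$$|\phi(x)|\le C|x|^{1-d-n}\|\phi\|_\IB\qquad\text{for }\phi\in Z,\ |x|\ge1.$$

(b) For each $c\in\IC^2$ there is a solution $\psi_c$ of $(D+W_0)\psi_c=0$ on $\IR^d$ which tends to $c$ at infinity and depends linearly on $c$.

(c) We have $\langle\phi,W_1\phi'\rangle=0$ for all $\phi,\phi'\in Z$, and
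$$
|c|\le C\sup\bigl\{|\langle\phi,W_1\psi_c\rangle|:\ \phi\in Z,\ \|\phi\|_\IB=1\bigr\}.
$$
\end{lemma}

\begin{proof}
We use the notation $r$, $\hat x$, $\nu$, $\cM_k$ of Appendix~\ref{A:2}. Put
$$\kappa_k=k+\frac{d-1}2,\qquad r_0=e^{-1/(2\kappa_n)}.$$
Choose a smooth nondecreasing function $\vartheta$ with $\vartheta=0$ on $(0,r_0]$, $\vartheta=\pi/2$ on $[1,\infty)$, and $0<\vartheta<\pi/2$ in between. Define
\begin{equation}\label{E:W0}
W_0(x)=\vartheta'(r)+\frac{\kappa_n}{r}\sin2\vartheta(r).
\end{equation}
This function is positive for $r_0<r<1$ and zero elsewhere.

Let $(f_k,g_k)$ be the real solution of the radial system \eqref{E:rad}, with $W=W_0$, which equals $(r^k,0)$ for $r\le r_0$. Up to a factor it is the only solution bounded at $0$. For $r\ge1$ it has the form
\begin{equation}\label{E:out}
(f_k,g_k)=(a_kr^k,\ b_kr^{1-d-k}).
\end{equation}
We claim that
\begin{equation}\label{E:only}
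a_k=0\quad\text{if and only if}\quad k=n.
\end{equation}

Write $(f_k,g_k)=\rho_k(\cos\theta_k,-\sin\theta_k)$, with $\rho_k>0$ and $\theta_k=0$ on $(0,r_0]$. Then \eqref{E:rad} gives
\begin{equation}\label{E:angle}
\theta_k'=W_0-\frac{\kappa_k}{r}\sin2\theta_k.
\end{equation}
By uniqueness $\theta_n=\vartheta$, and so $a_n=0$. For $k\ne n$ the difference $\Theta=\theta_k-\vartheta$ satisfies $\Theta(r_0)=0$ and
\begin{equation}\label{E:diff}
\Theta'=\frac{\kappa_n}{r}\sin2\vartheta-\frac{\kappa_k}{r}\sin2\theta_k
=\frac{n-k}{r}\sin2\vartheta-q(r)\Theta,
\end{equation}
with a function $q$ bounded on $[r_0,1]$. By variation of constants, $\Theta(1)$ is nonzero and has the sign of $n-k$.

If $k<n$, the first equality in \eqref{E:diff} gives $\Theta(1)\le2\kappa_n\ln(1/r_0)=1$, so that $\pi/2<\theta_k(1)\le\pi/2+1$. If $k>n$, we write \eqref{E:angle} as $\theta_k'=W_0-\tilde q\,\theta_k$ with $\tilde q$ bounded. Since $W_0\ge0$ we get $\theta_k\ge0$, so that $0\le\theta_k(1)<\pi/2$. In both cases $a_k=\rho_k(1)\cos\theta_k(1)\ne0$, which proves \eqref{E:only}.

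Each partial wave of an element of $Z$ is bounded at $0$ and tends to zero at infinity. By \eqref{E:out} and \eqref{E:only},
$$
Z=\{\phi_Y=f_nY+ig_n\nu Y:\ Y\in\cM_n\},
$$
and (a) follows. For (b) we take $\psi_c=a_0^{-1}(f_0\,c+ig_0\,\nu c)$.

It remains to choose $W_1$. The smooth functions $f_n^2+g_n^2$ and $f_nf_0+g_ng_0$ equal $r^{2n}$ and $r^n$ for $r\le r_0$. Their Wronskian at $r_0$ is therefore nonzero, and they are linearly independent on $(r_0,1)$. Hence there is a real $w\in C_0^\infty((r_0,1))$ with
$$
\int w\,(f_n^2+g_n^2)\,r^{d-1}dr=0,\qquad \int w\,(f_nf_0+g_ng_0)\,r^{d-1}dr=1.
$$
We set
$$
W_1(x)=w(r)S(\hat x),\qquad S(\hat x)=\operatorname{Re}(\hat x_1+i\hat x_2)^n.
$$
This function is even, and $|W_1|\le CW_0$. At each point,
\begin{align*}
\langle\phi_Y,\phi_{Y'}\rangle_{\IC^2}&=(f_n^2+g_n^2)\langle Y,Y'\rangle_{\IC^2},\\
a_0\langle\phi_Y,\psi_c\rangle_{\IC^2}&=(f_nf_0+g_ng_0)\langle Y,c\rangle_{\IC^2}+i(f_ng_0-g_nf_0)\langle Y,\nu c\rangle_{\IC^2}.
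\end{align*}
The first line gives $\langle\phi_Y,W_1\phi_{Y'}\rangle=0$. The last term in the second line is odd in $\hat x$, so
$$
a_0\langle\phi_Y,W_1\psi_c\rangle=\int_{\mathbb S^{d-1}}S\,\langle Y,c\rangle_{\IC^2}.
$$
For the two spinors $Y$ in \eqref{E:Y}, with $k=n$, this integral equals $\mu c_1$ and $\mu c_2$, where $\mu=\frac12\int_{\mathbb S^{d-1}}|\hat x_1+i\hat x_2|^{2n}>0$. This proves (c).
\end{proof}

\subsection{Proof of Theorem~\ref{T:1}(i): layers of traps}\label{Ss2}

For an integer $L\ge6n+14$ put
\begin{equation}\label{E:scales}
\tau=L^{-n/2},\qquad h=\tau^2=L^{-n},\qquad t=hL^{11},
\end{equation}
and consider the even periodic potential
\begin{equation}\label{E:VnL}
V_{n,L}(x)=\frac1h\sum_{y\in L\ZZ^d}(W_0+\tau W_1)\Bigl(\frac xh-y\Bigr).
\end{equation}
It consists of traps of radius $h$ on a lattice of spacing $hL$. The next proposition describes the effect of one layer of thickness $t$.

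\begin{prop}\label{P:layer}
Let $V\in C^\infty(\Omega;\IR)$ satisfy $|V-V_{n,L}|\le n$ on $\{t<\delta<2t\}$. Then every solution $\psi\in L^2(\Omega;\IC^2)$ of one of the equations \eqref{E:def} obeys
\begin{equation}\label{E:layer}
\int_{\{\delta>2t\}}|\psi|^2\le\frac CL\int_\Omega|\psi|^2.
\end{equation}
\end{prop}

\begin{proof}
The reflection $x\mapsto-x$ changes the sign of $D$, replaces $\Omega$ by $-\Omega$, and preserves $V_{n,L}$. So it is enough to treat $+D$. We take $h$ as the unit of length and keep the names $\Omega$, $\delta$, $\psi$ for the rescaled objects. The spectral parameter becomes $\pm i\tau^2$, and the layer becomes $\{L^{11}<\delta<2L^{11}\}$.

By a \emph{cell} we mean a closed cube $Q=y+[-L/2,L/2]^d$ with centre $y\in L\ZZ^d$. On a cell contained in the layer, in coordinates centred at $y$,
\begin{equation}\label{E:cell}
(D+W_0+\tau W_1)\psi=\zeta\psi,\qquad |\zeta(x)|\le(n+1)\tau^2.
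\end{equation}
We now subtract from $\psi$ the field produced by the trap. Let
$$
\Gamma(x)=\frac{i\,\sigma\cdot x}{|\mathbb S^{d-1}|\,|x|^d}
$$
be the fundamental solution of $D$. Fix a smooth function $0\le\chi\le1$, supported in $\{|x|<L/3\}$ and equal to $1$ on $\{|x|\le L/4\}$, with $|\nabla\chi|\le C/L$. On $Q$ define
\begin{equation}\label{E:u}
u=\psi+\chi v,\qquad v=\Gamma*(W_0\psi).
\end{equation}
We need three estimates for $u$.

\begin{lemma}\label{L:cell}
If $\psi$ is smooth and satisfies \eqref{E:cell} on $Q$, then
\begin{gather}
\|Du\|_Q+L^{-1}\|u\|_Q\le C\|\psi\|_Q,\label{E:c1}\\
\|Du\|_Q\le CL^{-1}\|\nabla u\|_Q+C\tau\|\psi\|_Q,\label{E:c2}\\
\|u\|_Q\le CL^3\bigl(\|\nabla u\|_Q+\tau\|\psi\|_Q\bigr).\label{E:c3}
\end{gather}
\end{lemma}

We postpone the proof of the lemma and first derive \eqref{E:layer}. For $s>0$ and $0\le j\le n+1$, let $U_j$ be the union of the cells whose centres satisfy
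$$|\delta(y)-s|\le3(j+1)L^4,$$
and put $U=U_{n+1}$. The function $\delta$ is $1$-Lipschitz, and each point of a cell is within distance $L$ of its centre. Therefore
$$
\dist(U_j,\IR^d\setminus U_{j+1})\ge2L^4,\qquad U\subset\{|\delta-s|<(3n+7)L^4\}.
$$
The interval $(L^{11},2L^{11})$ contains $L^6$ disjoint open intervals of length $(6n+14)L^4$. Taking for $s$ the midpoint of a suitable one, we arrange that $U$ lies in the layer and
\begin{equation}\label{E:pigeon}
\|\psi\|_U\le L^{-3}\|\psi\|_\Omega.
\end{equation}

Define $u$ on each cell of $U$ by \eqref{E:u}. Since $u=\psi$ near the faces of the cells, $u$ is smooth on $U$. By Minkowski's inequality, \eqref{E:c1}--\eqref{E:c3} hold with any $U_j$ in place of $Q$. Put $N_j=\|\nabla u\|_{U_j}$. Applying \eqref{E:grad} to the function $(1-L^{-4}\dist(\cdot,U_j))_+\,u$, we obtain
$$
N_j\le\|Du\|_{U_{j+1}}+L^{-4}\|u\|_{U_{j+1}},\qquad0\le j\le n.
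$$
For $j=n$ we bound the right-hand side by \eqref{E:c1}, and for $j<n$ by \eqref{E:c2} and \eqref{E:c3}:
$$
N_n\le C\|\psi\|_U,\qquad N_j\le CL^{-1}N_{j+1}+C\tau\|\psi\|_U.
$$
It follows that $N_0\le C(L^{-n}+\tau)\|\psi\|_U\le C\tau\|\psi\|_U$. With \eqref{E:c3} and \eqref{E:pigeon} this gives
\begin{equation}\label{E:small}
\|u\|_{U_0}\le C\tau\|\psi\|_\Omega.
\end{equation}

Finally we estimate the current between the traps. Let $G$ be the union of the cells with $\delta(y)>s$, and put
$$\eta=\Bigl(1-\frac6L\dist(\cdot,G)\Bigr)_+.$$
This function has compact support in $\Omega$ and equals $1$ on $\{\delta>2L^{11}\}$. Its gradient is supported in cells with $s-3L\le\delta(y)\le s$, hence in $U_0$. Moreover $\eta$ is constant on every ball $\{|x-y|<L/3\}$, $y\in L\ZZ^d$, so $\psi=u$ wherever $\nabla\eta\ne0$. Lemma~\ref{L:flux} and \eqref{E:small} yield
$$
2\tau^2\int\eta|\psi|^2\le\int|\nabla\eta|\,|\psi|^2\le\frac6L\|u\|_{U_0}^2\le\frac{C\tau^2}{L}\|\psi\|_\Omega^2.
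$$
Dividing by $\tau^2$ and undoing the scaling, we get \eqref{E:layer}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:cell}]
Since $Dv=W_0\psi$ and $\chi=1$ on $\IB$,
\begin{equation}\label{E:Du}
Du=(\zeta-\tau W_1)\psi-i(\sigma\cdot\nabla\chi)v.
\end{equation}
The integral of $|\Gamma|$ over $\{|x|<2L\}$ is at most $CL$. Young's inequality gives $\|v\|_Q\le CL\|\psi\|_Q$, and \eqref{E:c1} follows.

Let $K\xi=\Gamma*(W_0\xi)$. This is a compact operator on $L^2(\IB;\IC^2)$, since its kernel is weakly singular. If $(D+W_0)\xi=0$ on $\IR^d$ and $\xi\to c$ at infinity, then $\xi+K\xi$ is harmonic and tends to $c$, so it equals $c$. Thus, on all of $\IR^d$,
\begin{equation}\label{E:LS}
K\phi=-\phi\quad(\phi\in Z),\qquad(1+K)\psi_c=c.
\end{equation}
Conversely, if $(1+K)\xi=0$ on $\IB$, then $-K\xi$ is an element of $Z$ which extends $\xi$. So the kernel of $1+K$ in $L^2(\IB;\IC^2)$ is $Z$, and since $1+K$ has closed range,
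\begin{equation}\label{E:Fred}
\min_{\phi\in Z}\|\xi-\phi\|_\IB\le C\|(1+K)\xi\|_\IB.
\end{equation}

On $\IB$ we have $u=(1+K)\psi$. Let $c$ be the mean of $u$ over $\IB$. By \eqref{E:LS}, \eqref{E:Fred} and the Poincar\'e inequality, there is $\phi'\in Z$ with
\begin{equation}\label{E:dec}
\|\psi-\psi_c-\phi'\|_\IB\le C\|u-c\|_\IB\le C\|\nabla u\|_\IB.
\end{equation}

The coupling $W_1$ now forces $c$ to be small. Let $\phi\in Z$, $\|\phi\|_\IB=1$. By Lemma~\ref{L:trap}(a),
\begin{equation}\label{E:tail}
\|\chi\phi\|\le C,\qquad\|(D+W_0)(\chi\phi)\|=\bigl\||\nabla\chi|\,\phi\bigr\|\le CL^{-n}=C\tau^2.
\end{equation}
Testing \eqref{E:cell} against $\chi\phi$ gives
$$
\tau\langle\phi,W_1\psi\rangle=\langle\chi\phi,\zeta\psi\rangle-\langle(D+W_0)(\chi\phi),\psi\rangle,
$$
whence $|\langle\phi,W_1\psi\rangle|\le C\tau\|\psi\|_Q$. Put
$$X=\|\nabla u\|_Q+\tau\|\psi\|_Q.$$
Since $\langle\phi,W_1\phi'\rangle=0$, it follows from \eqref{E:dec} that $|\langle\phi,W_1\psi_c\rangle|\le CX$. Lemma~\ref{L:trap}(c) gives $|c|\le CX$, and then \eqref{E:dec} gives
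\begin{equation}\label{E:key}
\|u\|_\IB+\|\psi-\phi'\|_\IB\le CX.
\end{equation}

By \eqref{E:LS} we have $v=-\phi'+K(\psi-\phi')$. On the support of $\nabla\chi$ the second term is bounded pointwise by $CL^{1-d}X$. For the first term we use \eqref{E:tail} and $\|\phi'\|_\IB\le\|\psi\|_Q+CX$. This yields
$$
\bigl\||\nabla\chi|\,v\bigr\|\le C\tau^2\bigl(\|\psi\|_Q+X\bigr)+CL^{-d/2}X.
$$
Since $\tau^2$ and $L^{-d/2}$ are at most $L^{-1}$, \eqref{E:c2} follows from \eqref{E:Du}.

Finally, let $\bar u$ be the mean of $u$ over $Q$. The Poincar\'e inequality gives $\|u-\bar u\|_Q\le LX$. Restricting to $\IB$ and using \eqref{E:key}, we get $|\bar u|\le CLX$. Hence $\|u\|_Q\le CL^{1+d/2}X$, which implies \eqref{E:c3}.
\end{proof}

We can now assemble the potential. For $n=12,14,16,\dots$ we successively choose integers $L_n\ge6n+14$ so large that, with $t_n=L_n^{11-n}$,
$$
0\le V_{n,L_n}\le L_n^{n+1},\qquad t_n\le t_{n-2}/8\quad(n\ge14),
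$$
and the factor $C/L_n$ in \eqref{E:layer} is at most $1/n$. Take $\alpha_n,\beta_n\in C^\infty(\Omega;[0,1])$ as follows. The function $\alpha_n$ equals $1$ on $\{\delta\le t_n\}$ and $0$ on $\{\delta\ge2t_n\}$. The function $\beta_n$ equals $1$ on $\{t_n\le\delta\le2t_n\}$ and is supported in $\{t_n/2<\delta<4t_n\}$. Define
\begin{equation}\label{E:V}
V=\sum_n\bigl(\alpha_n+\beta_nV_{n,L_n}\bigr).
\end{equation}
The sum is locally finite, so $V$ is smooth and nonnegative. As $\delta\to0$, the function $\sum_n\alpha_n$ tends to infinity and is $O(\ln\frac1\delta)$. The $\beta_n$ have disjoint supports, and on the support of $\beta_n$
$$
V_{n,L_n}\le t_n^{-\frac{n+1}{n-11}}\le\Bigl(\frac4\delta\Bigr)^{\frac{n+1}{n-11}}.
$$
The exponent tends to $1$, which proves \eqref{E:growth}.

On $\{t_n<\delta<2t_n\}$ we have $0\le V-V_{n,L_n}\le n$. By Proposition~\ref{P:layer}, an $L^2$ solution of \eqref{E:def} satisfies
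$$\int_{\{\delta>2t_n\}}|\psi|^2\le\frac1n\|\psi\|_\Omega^2$$
for all these $n$. Letting $n\to\infty$ we find $\psi=0$, so $V$ is confining.\qed

\subsection{Proof of Theorem~\ref{T:1}(ii) and (iii)}\label{Ss3}

A smooth potential which agrees with \eqref{E:V} outside a compact subset of $\Omega$ differs from it by a bounded function, and is therefore confining. Such potentials are dense in $C^\infty(\Omega;\IR)$. Next, let $(\xi_j)$ be a dense sequence of spinors in $L^2(\Omega)$. A potential is confining if and only if, for all $j,k\ge1$ and each sign, some $u\in C_0^\infty(\Omega)$ satisfies $\|(H_V\pm i)u-\xi_j\|<1/k$. Each of these countably many conditions is open in $V$. This proves (ii).

For (iii) we use the Hardy inequality of Brezis and Marcus \cite{BM}: on a smooth bounded domain there is $\lambda\in\IR$ such that
$$\tfrac14\|u/\delta\|^2\le\|\nabla u\|^2+\lambda\|u\|^2,\qquad u\in C_0^\infty(\Omega).$$
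With \eqref{E:grad} it gives $\|Vu\|\le a\|Du\|+b\|u\|$ for some $a<1$ and $b>0$. Hence, for $0\le s\le1$,
$$
\|Vu\|\le\frac a{1-a}\|(D+sV)u\|+\frac b{1-a}\|u\|.
$$
If $V$ were confining, $D+V$ would be essentially self-adjoint. Applying the Kato--Rellich theorem \cite[Theorem X.12]{RS} in finitely many steps from $s=1$ to $s=0$, we would get the same for $D$. This is false: if $\sigma_1c=c\ne0$, then $\psi=e^{x_1}c$ belongs to $L^2(\Omega)$ and solves $D\psi=-i\psi$.\qed

\subsection{Proof of Theorem~\ref{T:2}}\label{Ss4}

The time reversal $T\psi=i\sigma_2\overline\psi$ is antiunitary, satisfies $T^2=-1$, and commutes with $D$ and with real functions. Put $F(x)=\langle x\rangle$ and $(\gamma_1,\gamma_2,\gamma_3)=(\sigma_3,\sigma_1,\sigma_2)$. On $L^2(\IR^d;\IC^2)\otimes\IC^2$ define
$$
\Phi=\sum_{k=1}^d\partial_kF\otimes\gamma_k,\qquad
\Sigma=i[D,\Phi]=\sum_{j,k=1}^d(\partial_j\partial_kF)\,\sigma_j\otimes\gamma_k.
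$$
Here and below, operators on $L^2(\IR^d;\IC^2)$ act in the first factor. The Hessian of $F$ is positive definite, and by diagonalizing it we bound the matrix norm of $\Sigma$:
\begin{equation}\label{E:Phi}
\Phi^2=|\nabla F|^2=1-\langle x\rangle^{-2},\qquad|\Sigma(x)|\le\Delta F\le3\langle x\rangle^{-1}.
\end{equation}

\begin{prop}\label{P:index}
Let $A$ be a bounded self-adjoint operator on $L^2(\IR^d;\IC^2)$ which commutes with $T$, and suppose that $[A,\partial_kF]$ is compact for $k=1,\dots,d$. Then $D+A+i\Phi$ has a nontrivial kernel in $H^1$, and $0$ belongs to the spectrum of $D+A$.
\end{prop}

\begin{proof}
For $a,s\in[0,1]$ let $M_{a,s}=D+aA+is\Phi$, with domain $H^1$. Its adjoint is $D+aA-is\Phi$, with the same domain. Expanding the square,
\begin{equation}\label{E:square}
\|(D+aA\pm is\Phi)\psi\|^2=\|(D+aA)\psi\|^2+s^2\|\psi\|^2+\langle\psi,R_\pm\psi\rangle,
\end{equation}
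where
$$R_\pm=-s^2\langle x\rangle^{-2}\pm s\Sigma\pm isa[A,\Phi]$$
is compact from $H^1$ to $L^2$. Suppose that $s>0$, or that $D+aA$ is invertible. Then the first two terms on the right of \eqref{E:square} control $\|\psi\|_{H^1}^2$. So $M_{a,s}$ and its adjoint have closed ranges and finite dimensional kernels, and $M_{a,s}$ is Fredholm.

If $d=3$, let $\iota(M_{a,s})$ be the Fredholm index. If $d=2$, let it be $\dim\ker M_{a,s}$ modulo $2$. In the latter case $\gamma_1$ and $\gamma_2$ are real, so $M_{a,s}^*=\cT M_{a,s}\cT^{-1}$ for $\cT\psi=(i\sigma_2\otimes1)\overline\psi$, and Lemma~\ref{L:mod2} applies. In both cases $\iota$ is constant along any path of parameters on which $M_{a,s}$ is Fredholm.

We compute $\iota(M_{0,1})$. By \eqref{E:grad} and \eqref{E:Phi},
$$
\|(D\pm i\Phi)\psi\|^2\ge\|\nabla\psi\|^2+\bigl\langle\psi,(|\nabla F|^2-\Delta F)\psi\bigr\rangle=\|(\nabla+\nabla F)\psi\|^2.
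$$
An element of the kernel of $D\pm i\Phi$ therefore has the form $e^{-F}\xi$, with $\xi\in\IC^2\otimes\IC^2$ constant. Substituting, we see that $e^{-F}\xi$ is in the kernel exactly when
$$(\sigma_j\otimes\gamma_j)\xi=\mp\xi,\qquad j=1,\dots,d.$$
The three matrices $\sigma_j\otimes\gamma_j$ are commuting involutions with product $-1$, and the four joint eigenspaces of the first two are one dimensional. Hence $\dim\ker(D+i\Phi)=1$ in both dimensions, while $\ker(D-i\Phi)=\{0\}$ for $d=3$. Thus $\iota(M_{0,1})=1$.

Letting $a$ grow from $0$ to $1$ we get $\iota(M_{1,1})=1$, so $M_{1,1}$ has a nontrivial kernel. If $D+A$ were invertible, we could next let $s$ decrease from $1$ to $0$ and get $\iota(M_{1,0})=1$. This is impossible for an invertible operator.
\end{proof}

To prove (i), we absorb $E$ into $V$, translate and rescale, so that $E=0$ and $B=\{|x|<9\}$. We may also set $V=0$ outside $B$. Proposition~\ref{P:index} with $A=V$ gives a normalized $\psi\in H^1$ with $(D+V+i\Phi)\psi=0$. By \eqref{E:Phi} and \eqref{E:square},
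$$
\|(D+V)\psi\|^2+1\le4\int\langle x\rangle^{-1}|\psi|^2.
$$
The right-hand side is at most $4$, and also at most $4\|\psi\|^2_{\{|x|<8\}}+\frac12$. So $\|(D+V)\psi\|\le\sqrt3$ and $\|\psi\|^2_{\{|x|<8\}}\ge\frac18$. With $\eta=\min\{1,(9-|x|)_+\}$ we obtain
$$
\|(D+V)\eta\psi\|\le\sqrt3+1\le8\|\eta\psi\|.
$$
Now $\eta\psi$ is a pair of elements of $H^1_0(B;\IC^2)$. At least one of them is nonzero and satisfies $\|(D+V)u\|\le8\|u\|$, which is \eqref{E:quasi} for $R=9$. Since $R$ is arbitrary in \eqref{E:quasi}, every $E\in\IR$ belongs to the spectrum.

To prove (ii), suppose that the supremum in \eqref{E:deloc} is finite. Let $\varphi=\partial_kF=x_k/\langle x\rangle$, and note that $|\varphi(x)-\varphi(x')|\le2|x-x'|/\langle x\rangle$. Subtracting the constant $\varphi(x)$ from $\varphi$, we get for $x,l\in\ZZ^d$
\begin{equation}\label{E:block}
\|\chi_x[P,\varphi]\chi_{x+l}\|\le C\frac{\langle l\rangle}{\langle x\rangle}\,\|\chi_xP\chi_{x+l}\|.
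\end{equation}
These blocks are compact, because $P$ is bounded from $L^2$ to $H^1$. For fixed $l$ they act between mutually orthogonal subspaces, and their norms tend to zero as $|x|\to\infty$. So
$$J_l=\sum_x\chi_x[P,\varphi]\chi_{x+l}$$
is compact, and its norm is the supremum of the norms of the blocks.

We estimate $J_l$ in the manner of \cite{AG}. Choose $q$ with $d<q<p/(d+1)$. By \eqref{E:block}, Jensen's inequality and $\|\chi_xP\chi_y\|\le1$,
$$
\IE\|J_l\|\le C\langle l\rangle\Bigl(\sum_x\langle x\rangle^{-q}\,\IE\|\chi_xP\chi_{x+l}\|\Bigr)^{1/q}\le C\langle l\rangle^{1-p/q}.
$$
This is summable over $l\in\ZZ^d$. Hence, almost surely, $[P,\partial_kF]=\sum_lJ_l$ is compact for every $k$.

Fix such a realization and a point $E\in I$, and put $A=V-E+|I|P$. The projection $P$ commutes with $T$, so $A$ satisfies the assumptions of Proposition~\ref{P:index}. On the other hand, $|\lambda-E+|I|1_I(\lambda)|\ge\dist(E,\IR\setminus I)>0$ for all real $\lambda$. By the spectral theorem $D+A$ is invertible, a contradiction.\qed

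\appendix

\section{Background}\label{A:1}

Both lemmas in this appendix are known, and we give their short proofs in the form used above. The first is the continuity equation for the Dirac current.

\begin{lemma}\label{L:flux}
Let $V$ be real and locally bounded on an open set $O\subset\IR^d$, and let $\psi\in L^2_{\rm loc}(O;\IC^2)$ solve $(D+V)\psi=z\psi$. If $\eta\ge0$ is Lipschitz and has compact support in $O$, then
$$
2|\operatorname{Im}z|\int\eta|\psi|^2\le\int|\nabla\eta|\,|\psi|^2.
$$
\end{lemma}

\begin{proof}
By ellipticity $\psi\in H^1_{\rm loc}$. The vector field with components $j_k=\langle\psi,\sigma_k\psi\rangle_{\IC^2}$ satisfies $|j|\le|\psi|^2$ and
$$\operatorname{div}j=2\operatorname{Re}\langle\psi,iD\psi\rangle_{\IC^2}=-2(\operatorname{Im}z)|\psi|^2.$$
Multiply by $\eta$ and integrate by parts.
\end{proof}

For $O=\IR^d$, taking $\eta=(1-|x|/R)_+$ and $R\to\infty$ shows that $D+V$ is essentially self-adjoint on $C_0^\infty(\IR^d)$.

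The second lemma is the invariance of the mod $2$ index \cite{AS}, \cite{SB}.

\begin{lemma}\label{L:mod2}
Let $\cT$ be antiunitary with $\cT^2=-1$. Let $M_s$, $s\in[0,1]$, be closed Fredholm operators with a common dense domain $\mathcal D$, such that $M_s-M_0$ is bounded and norm continuous in $s$. If $M_s^*=\cT M_s\cT^{-1}$ for all $s$, then the parity of $\dim\ker M_s$ does not depend on $s$.
\end{lemma}

\begin{proof}
The bilinear form $b_s(u,v)=\langle\cT u,M_sv\rangle$ on $\mathcal D$ is antisymmetric, because
$$\langle\cT u,M_sv\rangle=\langle\cT M_su,v\rangle=-\langle\cT v,M_su\rangle.$$
Fix $s_0$, and put $\mathcal N=\ker M_{s_0}$ and $\mathcal X=\mathcal D\cap\mathcal N^\perp$. Let $\Pi$ be the orthogonal projection onto $\operatorname{Ran}M_{s_0}=(\cT\mathcal N)^\perp$. For $s$ near $s_0$, the operator $\Pi M_s$ maps $\mathcal X$ bijectively onto $(\cT\mathcal N)^\perp$. Hence $\mathcal N_s=\ker\Pi M_s$ is a complement of $\mathcal X$ in $\mathcal D$, and $\dim\mathcal N_s=\dim\mathcal N$.

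Since $M_s\mathcal N_s\subset\cT\mathcal N$, we have $b_s(\mathcal X,\mathcal N_s)=0$. It follows that $\ker M_s$ is the null space of the restriction of $b_s$ to $\mathcal N_s$. An antisymmetric form has even rank, so $\dim\ker M_s\equiv\dim\mathcal N$ modulo $2$. The parity is thus locally constant.
\end{proof}

\section{A few facts about partial waves}\label{A:2}

Write $r=|x|$, $\hat x=x/r$ and $\nu=\sigma\cdot\hat x$, so that $\nu^*=\nu$ and $\nu^2=1$. For $k\ge0$, let $\cM_k$ consist of the restrictions to $\mathbb S^{d-1}$ of the $\IC^2$-valued homogeneous polynomials of degree $k$ which are annihilated by $D$. Thus $\cM_0=\IC^2$, and in both dimensions $\cM_k$ contains
\begin{equation}\label{E:Y}
\begin{pmatrix}(\hat x_1+i\hat x_2)^k\\0\end{pmatrix},\qquad
\begin{pmatrix}0\\(\hat x_1-i\hat x_2)^k\end{pmatrix}.
\end{equation}
One has the orthogonal decomposition
\begin{equation}\label{E:pw}
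L^2(\mathbb S^{d-1};\IC^2)=\bigoplus_{k\ge0}\bigl(\cM_k\oplus\nu\cM_k\bigr).
\end{equation}
For $d=2$ this is the Fourier series expansion. For $d=3$ it is the expansion in spinor spherical harmonics \cite[Section 4.6]{Th}: the spaces $\cM_k$ and $\nu\cM_k$ have total angular momentum $k+\frac12$, and orbital angular momenta $k$ and $k+1$.

\begin{lemma}\label{L:pw}
Let $W$ be a smooth radial function and $0\ne Y\in\cM_k$. The spinor $f(r)Y+ig(r)\nu Y$ is annihilated by $D+W$ for $r>0$ if and only if
\begin{equation}\label{E:rad}
f'=\frac kr f+Wg,\qquad g'=-\frac{k+d-1}{r}g-Wf.
\end{equation}
If a solution of $(D+W)\psi=0$ is expanded according to \eqref{E:pw}, using orthonormal bases of the $\cM_k$, then each pair of coefficients $(f,g)$ solves \eqref{E:rad}.
\end{lemma}

\begin{proof}
We have $D(r^kY)=0$ and $(\sigma\cdot\nabla)(\sigma\cdot x)+(\sigma\cdot x)(\sigma\cdot\nabla)=d+2x\cdot\nabla$. The product rule then gives
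$$
D(fY)=-i\Bigl(f'-\frac krf\Bigr)\nu Y,\qquad D(g\nu Y)=-i\Bigl(g'+\frac{k+d-1}rg\Bigr)Y,
$$
which proves the first statement. For the second, test the equation against $\alpha(r)Y$ and $\alpha(r)\nu Y$, with $\alpha\in C_0^\infty((0,\infty))$, and use the same formulas.
\end{proof}

These equations also show why a smooth radial potential $V$ on $\IB$ never confines. Take $k=0$ and $W=V-i$ in \eqref{E:rad}. The real part of $W$ drops out of the derivative of $|f|^2+|g|^2$, leaving
$$(|f|^2+|g|^2)'\le2(|f|^2+|g|^2).$$
The solution which is regular at the origin is therefore bounded up to $r=1$, and it gives a nonzero $L^2$ solution of \eqref{E:def}, however fast $V$ grows.

\end{document}
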